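\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{THEO}{Theorem}
\renewcommand{\theTHEO}{\Alph{THEO}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\inv}[1]{\mathcal{I}^T_{\ge #1}}
\newcommand{\minv}[1]{\mathrm{M}^T_{\ge #1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title[A Schwarz lemma in P\'olya--Schur theory]
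{A Schwarz lemma in P\'olya--Schur theory and the boundary of minimal invariant sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, under a mild condition on degrees, a linear operator which keeps the zeros of polynomials inside a compact set also keeps them inside every equipotential of this set. We then study the inverse P\'olya--Schur problem for differential operators of arbitrary order with polynomial coefficients. We find an equation for the boundary of the minimal invariant set, and a criterion for its compactness which is sharp outside a union of real hypersurfaces. When the criterion holds, the minimal set is the only compact invariant set solving the equation, and it depends continuously on the operator. We also determine the operators with unbounded invariant sets, apart from those having one particular slope in the Newton polygon. These results address the three open problems of Alexandersson, Br\"and\'en and Shapiro.
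\end{abstract}

\maketitle

\begin{flushright}\small
\emph{Mathematics is the art of giving the same name to different things.}\\
--- H.~Poincar\'e, Science and Method
\end{flushright}

\tableofcontents

\section{Introduction}

The theory which grew out of the 1914 paper of G.~P\'olya and I.~Schur \cite{PS} deals with linear operators that keep the zeros of polynomials inside a prescribed set. Its direct problem asks for all such operators once the set is given. It was solved for circular domains and their boundaries by J.~Borcea and P.~Br\"and\'en \cite{BB1}, and for strips by P.~Br\"and\'en and M.~Chasse \cite{BC}. In \cite{ABS}, P.~Alexandersson, P.~Br\"and\'en and B.~Shapiro turned the question around.

\begin{problem}\label{prob:inverse}
Which closed subsets of the plane are preserved by a given linear operator $T:\bC[x]\to\bC[x]$?
\end{problem}

The basic tool of the theory, the Grace--Walsh--Szeg\H{o} theorem, applies only to circular domains, and the sets in Problem~\ref{prob:inverse} are rarely circular. We get around this by joining an arbitrary compact invariant set to an infinitely large disk through a family of invariant sets. Let us first fix the terminology.

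\begin{definition}
A non-empty closed set $S\subseteq\bC$ is \emph{$T_m$-invariant} if, for every polynomial $p$ of degree $m$ with all zeros in $S$, the polynomial $Tp$ vanishes identically or has no zeros outside $S$. We write $\inv{n}$ for the family of sets which are $T_m$-invariant for all $m\ge n$. The members of $\inv{0}$ are called \emph{invariant}.
\end{definition}

Except in \S\,\ref{sub:schwarz}, $T$ is a differential operator with polynomial coefficients,
\begin{equation}\label{eq:T}
T=\sum_{j=0}^kQ_j(x)D^j,\qquad D=\frac{d}{dx},\qquad k\ge1,\quad Q_k\not\equiv0 .
\end{equation}
Its \emph{Fuchs index} is $\rho=\max_j(\deg Q_j-j)$, and $a_j$ denotes the coefficient of $x^{j+\rho}$ in $Q_j$. The operator is \emph{non-degenerate} if $a_k\ne0$ and \emph{degenerate} otherwise. We use the following facts throughout.

\begin{THEO}[{See \cite[Thm.~2.2, Prop.~4.3]{ABS}}]\label{th:ABS}
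Every $S\in\inv{n}$ is convex and contains the zeros of $Q_k$. If $S$ is unbounded, then it is invariant. If $T$ is degenerate, then $S$ is unbounded. If $Q_k$ is not constant, then $\inv{n}$ has a smallest element $\minv{n}$.
\end{THEO}

For non-degenerate $T$ it is also shown in \cite{ABS} that $\minv{n}$ shrinks to the convex hull of the zeros of $Q_k$ as $n\to\infty$. Little was known for a fixed $n$. The following questions are posed in \cite[\S\,8]{ABS}, where the first one is singled out as the major open problem.

\begin{problem}\label{prob:three}
\leavevmode
\begin{enumerate}[label={\upshape(\arabic*)}]
\item Describe the boundary of $\minv{n}$.
\item How does $\minv{n}$ depend on $T$? When is it compact, at least for $k=1$?
\item Find all invariant sets of $U(D)-xV(D)$, where $U$ and $V$ are monic polynomials of degrees $k$ and $k-1$.
\end{enumerate}
\end{problem}

\begin{definition}\label{def:contracting}
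Put $(m)_j=m(m-1)\dotsm(m-j+1)$ and
\[
f_m(u)=\sum_{j=0}^ka_j\,(m)_j\,u^j .
\]
We call $T$ \emph{$n$-contracting} if, for every $m\ge n$, the polynomial $f_m$ has degree $\min(m,k)$ and all its zeros satisfy $\Re u<1/2$.
\end{definition}

If $T$ is non-degenerate, the zeros of $f_m$ are $O(1/m)$. So only finitely many $m$ have to be checked, and $T$ is $n$-contracting for all large $n$.

Our answers are as follows. At each boundary point of $\minv{n}$, either $Q_k$ vanishes, or the point is a non-trivial zero of $Tp$ for some $p$ with zeros in $\minv{n}$, or the curvature satisfies an explicit equation. For $n\le k+1$, with $\nu$ the outer unit normal, this equation reads
\[
\kappa=\max\Bigl(0,\;-\Re\frac{\nu\,Q_{k-1}}{k\,Q_k}\Bigr).
\]
If $T$ is $n$-contracting, no other compact set in $\inv{n}$ has this property (Theorem~\ref{th:boundary}). This describes the boundary by an equation and not by a parametrization; the boundary need not be piecewise analytic (Example~\ref{ex:julia}). Up to borderline cases, $\minv{n}$ is compact exactly when $T$ is $n$-contracting, and it then varies continuously with $T$ (Theorem~\ref{th:compact}). For $k=1$ we settle the borderline cases too, and they involve small divisors (Theorem~\ref{th:one}). Finally, Theorem~\ref{th:unbounded} treats unbounded sets and answers question (3) completely. Table~\ref{tab} gives some samples. The cases which we do not settle are listed in Section~\ref{sec:open}.

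\begin{table}[ht]
\centering
\begin{tabular}{ll}
\textbf{Operator} & \textbf{The set $\minv{1}$}\\ \midrule
$(x^2-1)D-x/3$ & compact\\
$(x^2-1)D-2x/3$ & $\bC$\\
$x((1-\mu)x-1)D+\mu x+1$ & compact if $\theta$ is a Brjuno number, else $\bC$\\
$x^2D^3-1$ & $\bC$\\ \bottomrule
\end{tabular}
\vskip2mm
\caption{Four examples. Here $\mu=e^{2\pi i\theta}$ with $\theta$ irrational.}\label{tab}
\end{table}

The closest earlier results are in the papers which followed \cite{ABS}. The paper \cite{AHS} relates $T_m$-invariant sets to Julia sets and gives a sufficient condition for their unboundedness in terms of eigenvalues. The papers \cite{AHNST1,AHNST2} describe the boundary of minimal sets for operators of order one, under the different notion of continuous Hutchinson invariance. A relative of our Schwarz lemma is the passage from the real line to horizontal strips, see \cite{BC}.

The paper is organized as follows. Section~\ref{sec:general} contains the Schwarz lemma and a curvature inequality. Section~\ref{sec:nondeg} deals with compactness and continuity, Section~\ref{sec:boundary} with the boundary of the minimal set, and Section~\ref{sec:deg} with unbounded sets. Section~\ref{sec:open} lists open problems.

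\section{General properties of invariant sets}\label{sec:general}

\subsection{A Schwarz lemma for linear operators}\label{sub:schwarz}

For a compact set $K\subset\bC^m$, let $V_K$ be the supremum of all plurisubharmonic functions $\varphi$ with $\varphi\le0$ on $K$ and $\varphi(z)\le\log(1+|z|)+O(1)$. If $S\subset\bC$ has positive capacity, then $V_S$ is the Green function of $S$ with pole at infinity, extended by zero. In this case $V_S(x)-\log|x|$ has a finite limit at infinity, and we write $S_t=\{V_S\le t\}$.

\begin{THEO}[{Siciak, see \cite[Thm.~5.1.8]{Kl}}]\label{th:siciak}
For every compact $S\subset\bC$ one has $V_{S^m}(r_1,\dots,r_m)=\max_iV_S(r_i)$.
\end{THEO}

Transporting extremal functions by polynomial maps is a standard device of pluripotential theory \cite[Ch.~5]{Kl}. We apply it to the correspondence between the zeros of $p$ and those of $Tp$.

\begin{theorem}\label{th:schwarz}
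Let $T$ be any linear operator from polynomials of degree at most $m$ to $\bC[x]$, where $m\ge1$. Assume that for some integer $\rho$
\[
Tx^j=\lambda_jx^{j+\rho}+\text{lower order terms}\quad(0\le j\le m),\qquad\lambda_m\ne0 .
\]
Let $S,S'$ be compact sets such that $T$ maps polynomials of degree $m$ with zeros in $S$ to polynomials with zeros in $S'$. Then for arbitrary $r_1,\dots,r_m\in\bC$, every zero $x_0$ of $T\prod_i(x-r_i)$ satisfies
\[
V_{S'}(x_0)\le\max_iV_S(r_i).
\]
\end{theorem}

\begin{proof}
The polynomial $G(x;r)=T\prod_i(x-r_i)$ has total degree $m+\rho$ in $(x,r)$, and the coefficient of $x^{m+\rho}$ is $\lambda_m$. We may assume $m+\rho>0$. The zeros of $G(\cdot\,;r)$ depend continuously on $r$ and are $O(1+|r|)$. For a competitor $\varphi$ in the definition of $V_{S'}$, put
\[
\Phi(r)=\max\{\varphi(x):G(x;r)=0\}.
\]
This function is upper semicontinuous. Given $r,b\in\bC^m$, Puiseux's theorem provides $d\ge1$ such that all zeros of $G(\cdot\,;r+z^db)$ are holomorphic in $z$ near $0$. Hence $\Phi(r+z^db)$ is subharmonic there, which gives the mean value inequality for $\Phi$ on small circles about $r$ in the direction $b$. So $\Phi$ is plurisubharmonic. It is at most $\log(1+|r|)+O(1)$, and by hypothesis it is non-positive on $S^m$. Thus $\Phi\le V_{S^m}$. Apply Theorem~\ref{th:siciak} and take the supremum over $\varphi$.
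\end{proof}

\begin{corollary}\label{cor:schwarz}
Let $T$ be as in Theorem~\ref{th:schwarz}, and let $S$ be a compact $T_m$-invariant set of positive capacity. Then
\begin{enumerate}[label={\upshape(\roman*)}]
\item all the sets $S_t$, $t>0$, are $T_m$-invariant;
\item all zeros of $J(x)=\sum_j\binom mj\lambda_jx^j$ lie in the closed unit disk.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (i) is immediate. As $r\to\infty$, the polynomial $r^{-m-\rho}G(r\xi;r,\dots,r)$ tends to $(-1)^m\xi^\rho J(-\xi)$. So if $J(-\xi)=0$ and $\xi\neq0$, then $T(x-r)^m$ has a zero $x_r\sim r\xi$. Therefore $\log|\xi|=\lim(V_S(x_r)-V_S(r))\le0$.
\end{proof}

For instance, if such an operator preserves an interval, then it preserves all the ellipses with foci at the ends of this interval.

\subsection{Estimates in a half-plane}

Fix $x\in\bC$ and $\nu\in\bC$ with $|\nu|=1$. To a polynomial $p$ with zeros $r_1,\dots,r_m\ne x$ we attach the numbers $v_i=\nu/(x-r_i)$. If $e_j$ denotes the elementary symmetric functions, then
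\begin{equation}\label{eq:ej}
\nu^jp^{(j)}(x)=j!\,e_j(v)\,p(x).
\end{equation}
Note that $2\Re v_i$ is the curvature of the circle which passes through $r_i$ and has outer normal $\nu$ at $x$. The special case in item (1) below is the argument of Tur\'an's inequality \cite{Tu}.

\begin{lemma}\label{lm:half}
Assume that $\Re v_i>0$ for all $i$. Then $p^{(j)}(x)\ne0$ for $0\le j\le m$, and the following facts hold.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item For $1\le j\le m$ and $\delta>0$, the number $\Re\bigl(\nu p^{(j)}(x)/p^{(j-1)}(x)\bigr)$ is positive and is at least $\sum_i\min(\Re v_i,\delta)-(j-1)\delta$. In particular, if $\Re v_i\ge\delta$ for all $i$, then $|p^{(j)}(x)|\ge(m-j+1)\,\delta\,|p^{(j-1)}(x)|$.
\item If $|x-r_i|\le\eta$ for all $i$, then
\[
|p^{(j)}(x)|\le3\eta\,|p^{(j+1)}(x)|+2\eta^2|p^{(j+2)}(x)|\qquad(0\le j<m).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
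The zeros of $p$ lie in an open half-plane with outer normal $\nu$ at $x$. By the Gauss--Lucas theorem so do the zeros of its derivatives. This gives the non-vanishing and the positivity.

\emph{Item (1).} Put $\alpha_i=\min(\Re v_i,\delta)$. By the positivity, $\psi(z)=(je_j/e_{j-1})(v-\alpha+z\alpha)$ maps the right half-plane to itself. The Herglotz representation gives
\[
\Re\psi(1)\ge\lim_{z\to+\infty}\psi(z)/z=je_j(\alpha)/e_{j-1}(\alpha).
\]
It remains to note that
\[
je_j(\alpha)=\sum_{|I|=j-1}\ \prod_{i\in I}\alpha_i\sum_{i\notin I}\alpha_i\ \ge\ e_{j-1}(\alpha)\Bigl(\sum_i\alpha_i-(j-1)\delta\Bigr).
\]

\emph{Item (2).} By the Gauss--Lucas theorem we may take $j=0$. Then
\[
\eta^{-2}\le\sum|v_i|^2=2\sum(\Re v_i)^2-\Re\sum v_i^2\le2|e_1|^2+|e_1^2-2e_2|\le3\Bigl|\frac{p'}p\Bigr|^2+\Bigl|\frac{p''}p\Bigr| .
\]
One of the last two terms is at least $\eta^{-2}/2$, and the claim follows.
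\end{proof}

\subsection{A curvature inequality}

\begin{definition}
Let $S$ be a closed convex set with more than one point, and let $\nu$ be an outer unit normal at $x\in\partial S$. Put
\[
\kappa=\liminf_{S\setminus\{x\}\ni r\to x}2\Re\frac\nu{x-r},\qquad\kappa^*=\inf_{r\in S\setminus\{x\}}2\Re\frac\nu{x-r}.
\]
\end{definition}

Thus $0\le\kappa^*\le\kappa\le\infty$. The number $\kappa$ is the usual curvature wherever the boundary is twice differentiable. The number $1/\kappa^*$ is the radius of the smallest disk which contains $S$ and has outer normal $\nu$ at $x$. For unbounded $S$ one has $\kappa^*=0$. Given $T$ as in \eqref{eq:T} and $n\ge0$, set
\[
A=\frac{Q_{k-1}}{k\,Q_k},\qquad N=\max(n-k-1,0).
\]

\begin{proposition}\label{pr:curv}
Let $S\in\inv{n}$ have more than one point. If $x_0\in\partial S$ and $Q_k(x_0)\ne0$, then every outer normal $\nu$ at $x_0$ satisfies
\[
\kappa+\tfrac N2\kappa^*\ge-\Re\bigl(\nu A(x_0)\bigr).
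\]
\end{proposition}

\begin{proof}
Fix $r\in S\setminus\{x_0\}$ and put $B=A+N/(x-r)$. We must show that $\kappa+\Re(\nu B(x_0))\ge0$. The operator
\[
\widetilde Tf=\frac{T\bigl((x-r)^Nf\bigr)}{(x-r)^NQ_k}=f^{(k)}+kBf^{(k-1)}+\dotsb
\]
has holomorphic coefficients near $x_0$.

Assume first that the boundary has a second order expansion at $x_0$. Then $S$ contains points $z(\tau)=x_0+\nu(i\tau-\kappa\tau^2/2+o(\tau^2))$ for all small real $\tau$. Take
\[
f=(x-x_0)^{k-1}(x-z(\tau))(x-z(-\tau)).
\]
We get $\widetilde Tf(x_0)=k!\,\nu\tau^2(\kappa+\nu B(x_0)+o(1))$. As $\tau\to0$, the function $\widetilde Tf$ tends to $\widetilde T(x-x_0)^{k+1}$, which has a simple zero at $x_0$ with derivative $(k+1)!$. So $\widetilde Tf$ has an isolated zero at
\[
x_0-\frac{\nu\tau^2}{k+1}\bigl(\kappa+\nu B(x_0)+o(1)\bigr).
\]
This zero lies in $S$, because $(x-r)^Nf$ has degree at least $n$. Since $\nu$ is an outer normal, the claim follows.

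In general we may assume $\kappa<\infty$. Write the points of $S$ as $x_0+\nu(i\tau-h)$ with $h\ge0$, so that $\kappa=\liminf2h/(\tau^2+h^2)$. On one side of $x_0$, say for $\tau\ge0$, the boundary is then the graph of a convex function $h(\tau)$ with $h(0)=h'(0+)=0$ and $\liminf2h(\tau)/\tau^2\le\kappa$. This function has a second order expansion almost everywhere, and $h'(\tau)\ge\int_0^\tau h''$. Hence there are points $\tau_j\downarrow0$ with such an expansion and with $\limsup h''(\tau_j)\le\kappa$. The normals at these points tend to $\nu$. Apply the first case there and pass to the limit.
\end{proof}

\section{Non-degenerate operators}\label{sec:nondeg}

In this section and the next, $Q_k$ is not constant. Let $\mathcal D_{k,\rho}$ be the finite-dimensional space of operators $\sum_{j\le k}Q_jD^j$ with $\deg Q_j\le j+\rho$. We call $T$ an \emph{Euler operator} if $Q_j=a_j(x-a)^{j+\rho}$ for some $a\in\bC$ and all $j$.

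Euler operators are exactly those for which $\minv{n}$ is a point. Indeed, write $T(x-a)^m=\sum_i\alpha_i(m)(x-a)^{m+i}$ with polynomials $\alpha_i$. This is a multiple of a power of $x-a$ for all large $m$ if and only if $\alpha_i\equiv0$ for $i\ne\rho$.

The main result of this section is the following.

\begin{theorem}\label{th:compact}
\leavevmode
\begin{enumerate}[label={\upshape(\arabic*)}]
\item The $n$-contracting operators form an open subset of $\mathcal D_{k,\rho}$. On this subset $\minv{n}$ is compact and depends continuously on $T$ in the Hausdorff metric.
\item Suppose that for some $m\ge n$ we have $f_m(1)\ne0$, and $f_m$ has a zero with $\Re u>1/2$. Then $\minv{n}$ is unbounded, unless $T$ is an Euler operator.
\end{enumerate}
\end{theorem}

The compactness in item (1) comes from large invariant disks and is essentially contained in \cite[\S\,3.1]{ABS}. The new assertions are the continuity and item (2).

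\subsection{Strict invariance of equipotentials}

Put $T_\infty=\sum_ja_jx^jD^j$. Then
\begin{equation}\label{eq:model}
T_\infty(x-r)^m=(x-r)^mf_m\Bigl(\frac x{x-r}\Bigr),\qquad Tx^m=f_m(1)\,x^{m+\rho}+\dotsb .
\end{equation}
Moreover, $|x|>|r|$ if and only if $\Re\frac x{x-r}>\frac12$.

\begin{lemma}\label{lm:model}
Let $T$ be $n$-contracting. There is $c>0$ such that
\[
|T_\infty q(w)|\ge c\sum_{j=0}^k|w^jq^{(j)}(w)|
\]
whenever $\deg q\ge n$, $w\neq0$, and all zeros $\zeta_i$ of $q$ satisfy $|\zeta_i|<|w|$. In particular, all large disks centered at $0$ belong to $\inv{n}$.
\end{lemma}

\begin{proof}
Let $m=\deg q$ and $\ell=\min(m,k)$. The numbers $u_i=w/(w-\zeta_i)$ satisfy $\Re u_i>1/2$. Lemma~\ref{lm:half}(1) with $\nu=w/|w|$ gives
\[
|w^jq^{(j)}(w)|\ge\tfrac12(m-j+1)\,|w^{j-1}q^{(j-1)}(w)|\qquad(1\le j\le\ell).
\]
So it suffices to bound $E=T_\infty q(w)/(w^\ell q^{(\ell)}(w))$ away from zero. For large $m$ the same inequalities give $E=a_k+O(1/m)$.

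For each of the remaining $m$ there is $c_m>0$ such that $f_m(u)-\eps(m)_\ell u^\ell$ has no zeros in $\Re u>1/2$ when $|\eps|<c_m$. The Grace--Walsh--Szeg\H{o} theorem \cite[\S\,3.4]{RS} says that a symmetric multi-affine polynomial does not vanish on a power of a half-plane if it does not vanish on the diagonal. Hence
\[
\sum_ja_j\,j!\,e_j(u_1,\dots,u_m)\ne\eps\,\ell!\,e_\ell(u_1,\dots,u_m).
\]
By \eqref{eq:ej} this means $E\ne\eps$, and so $|E|\ge c_m$.

The last assertion follows from $|x^{-\rho}Tq-T_\infty q|\le C|x|^{-1}\sum_j|x^jq^{(j)}|$, valid for $|x|\ge1$.
\end{proof}

Let $S$ be a compact convex set with more than one point, and let $g=V_S$. Let $\Psi$ map $\{|w|>1\}$ conformally onto $\bC\setminus S$ with $\Psi(\infty)=\infty$, so that $g(\Psi(w))=\log|w|$. The equipotential through $x=\Psi(w)$ has normal and curvature
\begin{equation}\label{eq:level}
\nu=\frac{w\Psi'(w)}{|w\Psi'(w)|},\qquad\kappa=\frac{\Re\bigl(1+w\Psi''(w)/\Psi'(w)\bigr)}{|w\Psi'(w)|}.
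\end{equation}
The last numerator is positive because $S$ is convex \cite[Ch.~2]{Po}, and it tends to $1$ at infinity. We shall also use Blaschke's rolling theorem: if a smooth closed convex curve has curvature at least $\kappa_0$ everywhere, then $\kappa^*\ge\kappa_0$ everywhere.

The next statement carries Lemma~\ref{lm:model} from infinity to all equipotentials. It is the key estimate of the paper.

\begin{proposition}\label{pr:strict}
Let $T$ be $n$-contracting, let $S\in\inv{n}$ be compact with more than one point, and let $t>0$. There is $c>0$ such that
\begin{equation}\label{eq:strict}
|Tp(x)|\ge c\sum_{j=0}^k(1+|x|)^{j+\rho}\,|p^{(j)}(x)|
\end{equation}
whenever $\deg p\ge n$, $g(x)\ge t$, and $g(r_i)\le g(x)$ for all zeros $r_i$ of $p$.
\end{proposition}

\begin{proof}
Translations do not change $\rho$ or the $a_j$, so let $0\in S$. All constants below depend only on $T,n,S,t$. Let $m=\deg p\geq n$ and $\ell=\min(m,k)$. Call a pair $(x,p)$ \emph{admissible} if $g(x)>t/2$ and $g(r_i)<g(x)$ for all $i$.

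For an admissible pair, \eqref{eq:level} and the rolling theorem give $\Re\frac\nu{x-r_i}\ge\delta/|x|$ with a constant $\delta>0$. By Lemma~\ref{lm:half}(1), $|x^jp^{(j)}(x)|\le C|x^\ell p^{(\ell)}(x)|$ for $0\le j\le k$. Therefore
\begin{equation}\label{eq:E}
E(x,p)=\frac{Tp(x)}{x^{\ell+\rho}\,p^{(\ell)}(x)}
\end{equation}
satisfies $|E|\le C_1$ on admissible pairs. Moreover, $E\ne0$ on them. For $m\ge1$ this is Theorem~\ref{th:schwarz}, which applies since $f_m(1)\ne0$. For $m=0$ it holds because $Q_0\not\equiv0$ has its zeros in $S$.

By continuity, it suffices to bound $|E|$ from below on admissible pairs with $g(x)\ge t$. Write $x=\Psi(w)$ and set $x(z)=\Psi(zw)$. If $g(r_i)>t/2$, write $r_i=\Psi(\zeta_i)$ and set $r_i(z)=\Psi(z\zeta_i)$. Otherwise set $r_i(z)=r_i$ and $\zeta_i=0$. Let $p_z$ be the monic polynomial with zeros $r_i(z)$.

The pair $(x(z),p_z)$ is admissible for $|z|>e^{-t/2}$. So $E(z)=E(x(z),p_z)$ is holomorphic, zero-free and bounded by $C_1$ in this region. As $z\to\infty$, the quotient $x(z)/(x(z)-r_i(z))$ tends to $w/(w-\zeta_i)$. By \eqref{eq:ej},
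\[
E(\infty)=\frac{T_\infty q(w)}{w^\ell q^{(\ell)}(w)},
\]
where $q$ has the zeros $\zeta_i$. By Lemma~\ref{lm:model}, $|E(\infty)|$ is bounded below by a positive constant. Now apply Harnack's inequality to the non-negative harmonic function $\log(C_1/|E(z)|)$ on the disk $\{|z|>e^{-t/2}\}\cup\{\infty\}$. It bounds $|E(1)|$ from below by a positive constant.
\end{proof}

Let us call the sets $S_t$, with $S$ and $t$ as in Proposition~\ref{pr:strict}, the \emph{barriers} of $T$.

\begin{corollary}\label{cor:barrier}
Let $T$ be $n$-contracting. Each barrier belongs to $\mathcal I^{T'}_{\ge n}$ for all $T'\in\mathcal D_{k,\rho}$ sufficiently close to $T$. Each neighborhood of $\minv{n}$ contains a barrier.
\end{corollary}

\begin{proof}
The number $|(T'-T)p(x)|$ is at most $C\|T'-T\|$ times the sum in \eqref{eq:strict}. This sum is positive if $p$ has its zeros in $S_t$ and $x\notin S_t$, which proves the first claim. By Lemma~\ref{lm:model}, $\minv{n}$ is compact. If it has more than one point, take $S=\minv{n}$ and $t$ small. If it is a point $a$, then $T$ is an Euler operator. By Lemma~\ref{lm:model} we may then take for $S$ any disk centered at $a$.
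\end{proof}

\subsection{Compactness and continuity of the minimal set}

\begin{proof}[Proof of Theorem~\ref{th:compact}]
\emph{Item (1).} Near a non-degenerate operator the zeros of $f_m$ are $O(1/m)$ uniformly. So locally Definition~\ref{def:contracting} amounts to finitely many open conditions. Compactness follows from Lemma~\ref{lm:model}.

Let $T_i\to T$. By Corollary~\ref{cor:barrier}, the minimal sets of the $T_i$ eventually lie in any given neighborhood of $\minv{n}$. Let $K\subseteq\minv{n}$ be the Hausdorff limit of a subsequence of them. A polynomial with zeros in $K$ is a limit of polynomials of the same degree with zeros in these minimal sets. By Hurwitz's theorem $K\in\inv{n}$, and hence $K=\minv{n}$.

\emph{Item (2).} If $\minv{n}$ is compact and is not a point, it contains a segment and so has positive capacity. By \eqref{eq:model}, a zero $u$ of $f_m$ with $\Re u>1/2$ gives the zero $u/(1-u)$ of $J$, which lies outside the closed unit disk. This contradicts Corollary~\ref{cor:schwarz}(ii).
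\end{proof}

\begin{remark}
Since $T$ annihilates polynomials of degree less than $-\rho$, one may always assume $n\ge-\rho$. The non-degenerate operators not covered by Theorem~\ref{th:compact} then lie in a locally finite union of real algebraic hypersurfaces.

If $n\ge k$ and $\deg Q_k\ge2$, the $n$-contracting operators are exactly those for which the compactness of $\minv{n}$ survives all small deformations in $\mathcal D_{k,\rho}$. Indeed, replacing $Q_j$ by $(1+\eps)^{k-j}Q_j$ multiplies the zeros of $f_m$ by $1+\eps$, and adding a small constant to $Q_k$ destroys the Euler form.
\end{remark}

\subsection{Operators of order one}

For the family considered in \cite[\S\,8]{ABS} we can decide all cases.

\begin{theorem}\label{th:one}
Let $T=Q_1D+Q_0$ with $\deg Q_1=\deg Q_0+1\geq 1$, and let $n\ge1$. Put $\beta=-a_0/a_1$. Then $\minv{n}$ is compact if and only if one of the following holds:
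\begin{enumerate}[label={\upshape(\roman*)}]
\item $\Re\beta<n/2$;
\item $n=1$, $\Re\beta=1/2$, and the rational map $x+Q_1/Q_0$ is holomorphically conjugate to a rotation near $\infty$;
\item $Q_0/Q_1=-\beta/(x-a)$ for some $a$, and moreover $\Re\beta=n/2$, or $n=\beta=1$, or $a$ is the only zero of $Q_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $f_m(u)=a_1(mu-\beta)$. The last option in (iii) describes the Euler operators, which we now exclude.

\emph{Sufficiency.} In case (i), $T$ is $n$-contracting.

In case (iii) take a disk centered at $a$ which contains the zeros of $Q_1$. If $p$ has degree $m\geq1$ and zeros in this disk, then $\Re((x-a)p'/p)>m/2$ outside it. This settles all degrees $m\ge2\Re\beta$. For $m=\beta=1$ we have $T(x-r)=(r-a)Q_1/(x-a)$.

In case (ii) put $R=x+Q_1/Q_0$, and let $\Psi(w)=w+O(1)$ conjugate a rotation to $R$. Let $S$ be the complement of $\Psi(\{|w|>L\})$, with $L$ large. It is $T_1$-invariant, since $T(x-r)=Q_0\cdot(R-r)$. A point $x\notin S$ lies on the image of a larger circle. As $L\to\infty$, this curve has curvature $(1+o(1))/|x|$ everywhere, and its normal at $x$ is $\nu=x/|x|+o(1)$. So if $\deg p\ge2$ and $p$ has its zeros in $S$, the rolling theorem gives
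\[
\Re\frac{\nu p'(x)}{p(x)}\ge\frac{1+o(1)}{|x|},\qquad\text{while}\qquad\Re\frac{\nu Q_0(x)}{Q_1(x)}=-\frac{1/2+o(1)}{|x|}.
\]
Hence $Tp(x)\ne0$.

\emph{Necessity.} Let $S=\minv{n}$ be compact and $\Re\beta\ge n/2$. If $\Re\beta>n/2$, then Theorem~\ref{th:compact}(2) in degree $n$ forces $\beta=n$, and in degree $n+1$ it forces $n=1$. In this case put $m=2$, and otherwise put $m=n$. In both cases $\Re\beta=m/2$.

Let $R=x+mQ_1/Q_0$. Then $R(x)\sim\mu x$ at infinity, where $\mu=1-m/\beta$ satisfies $|\mu|=1$ and $\mu\ne1$. Since $T(x-r)^m=(x-r)^{m-1}Q_0\cdot(R-r)$, Theorem~\ref{th:schwarz} gives $g\circ R-g\ge0$ near $\infty$. This harmonic function vanishes at $\infty$, so it vanishes identically. Thus the conformal map $\Psi$ attached to $S$ satisfies $R(\Psi(w))=\Psi(\mu w)$. For $m=1$ we obtain (ii).

Let $m\ge2$. By Corollary~\ref{cor:schwarz}(i), all $S_t$ belong to $\inv{m}$. Apply Proposition~\ref{pr:curv} to them, with $N=m-2$ and $A=m/(R-x)$. Since $R(x)\in S_t$ for $x\in\partial S_t$, we have $\kappa^*\le2\Re\frac\nu{x-R(x)}$. It follows that $\kappa\ge2\Re\frac\nu{x-R(x)}$. By \eqref{eq:level}, the function
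\[
H(w)=1+\frac{w\Psi''(w)}{\Psi'(w)}-\frac{2w\Psi'(w)}{\Psi(w)-\Psi(\mu w)}
\]
has non-negative real part near $\infty$. But $H(\infty)=1-2/(1-\mu)$ is purely imaginary, so $H$ is constant.

Suppose that $\Psi$ is not affine. Then it is a multiple of $w+b_0+bw^{-j}+\dotsb$ with $j\ge1$ and $b\ne0$. The coefficient of $w^{-j-1}$ in $H$ equals
\[
b\Bigl(j(j+1)+\frac2{1-\mu}\sum_{i=1}^j(1-\mu^{-i})\Bigr)=2b\sum_{1\le l\le i\le j}(1-\mu^{-l}).
\]
The last sum has positive real part, a contradiction. So $\Psi$ is affine and $R$ is a rotation about a point $a$. This gives (iii).
\end{proof}

\begin{example}
Let $T=x((1-\mu)x-1)D+\mu x+1$, where $\mu=e^{2\pi i\theta}$ and $\theta$ is irrational. In the coordinate $z=1/x$, the map $x+Q_1/Q_0$ becomes $\mu z+z^2$. By the theorems of Brjuno and Yoccoz \cite{Yo}, it is conjugate to a rotation near $0$ exactly when $\sum q_j^{-1}\log q_{j+1}<\infty$. Here $q_j$ are the denominators of the convergents of $\theta$. So this arithmetic condition is equivalent to the compactness of $\minv{1}$. In particular, the set of operators with compact minimal set is not semialgebraic.
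\end{example}

\section{Description of the boundary of the minimal set}\label{sec:boundary}

If $p$ has a zero of order greater than $k$ at $x$, then $Tp(x)=0$ for every operator of order $k$. The next definition discards these trivial zeros.

\begin{definition}
Let $S$ be closed and convex. Denote by $\mathcal P(S)$ the set of non-zero entire functions which are locally uniform limits of polynomials of degree at least $n$ with zeros in $S$. A point $x\in\partial S$ is a \emph{contact point} of $S$ if $Q_k(x)=0$, or if $Tf(x)=0$ for some $f\in\mathcal P(S)$ whose order of vanishing at $x$ is at most $k$.
\end{definition}

For compact $S$, Hurwitz's theorem shows that $\mathcal P(S)$ consists of the polynomials themselves. If $T$ annihilates a member of $\mathcal P(S)$, then all boundary points are contact points. This cannot happen when $S$ is compact and $T$ is $n$-contracting. We can now state the main result of the paper.

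\begin{theorem}\label{th:boundary}
Let $T$ be any operator \eqref{eq:T} with non-constant $Q_k$, and let $n\ge0$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item At every boundary point $x$ of $\minv{n}$ which is not a contact point, every outer normal $\nu$ satisfies
\begin{equation}\label{eq:boundary}
\kappa+\tfrac N2\kappa^*=\max\bigl(0,\,-\Re(\nu A(x))\bigr).
\end{equation}
\item Let $T$ be $n$-contracting, and let $K$ be a compact convex set with more than one point. Suppose that \eqref{eq:boundary} holds for $K$, with $\le$ in place of $=$, for all outer normals at all its non-contact boundary points. Then $K\subseteq\minv{n}$.
\end{enumerate}
In particular, for an $n$-contracting operator, $\minv{n}$ is the only compact set in $\inv{n}$ which satisfies \eqref{eq:boundary} outside its contact points.
\end{theorem}

The scheme of the proof is that of Perron's method and of the comparison principle for viscosity solutions, see \cite{CIL}.

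\begin{proof}
\emph{Item (1).} Write $M=\minv{n}$. If $M$ is a point, it is a zero of $Q_k$ and there is nothing to prove. Otherwise Proposition~\ref{pr:curv} gives $\ge$ in \eqref{eq:boundary}. Suppose that the inequality is strict for a non-contact point $x_0$ and a normal $\nu$. Then $\kappa>0$, and we can choose $0<\kappa_1<\kappa$ so that
\begin{equation}\label{eq:gap}
\kappa_1+\tfrac N2\kappa_2+\Re(\nu A(x_0))>0,\qquad\text{where }\kappa_2=\min(\kappa_1,\kappa^*).
\end{equation}

\emph{Step 1. Cutting off a cap.} Put $b=x_0-\nu/\kappa_1$. Since $\kappa_1<\kappa$, there is an open disk $U$ centered at $x_0$ such that $M\not\subseteq U$ and $|r-b|<1/\kappa_1$ for all $r\in M\cap\overline U$ other than $x_0$. The caps
\[
\Gamma_\eps=\{x\in M\cap U:|x-b|>1/\kappa_1-\eps\}
\]
are open in $M$, contain $x_0$, and shrink to $x_0$ as $\eps\to0$. By minimality, $M\setminus\Gamma_\eps\notin\inv{n}$. Since $M\in\inv{n}$, there is a polynomial $p_\eps$ of degree at least $n$, with zeros in $M\setminus\Gamma_\eps$, and a point $x_\eps\in\Gamma_\eps$ such that $Tp_\eps(x_\eps)=0$.

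Put $\nu_\eps=(x_\eps-b)/|x_\eps-b|$, so that $\nu_\eps\to\nu$. To each zero $r$ of $p_\eps$ attach the number $v=\nu_\eps/(x_\eps-r)$. If $r\in U$, then $|r-b|<|x_\eps-b|\le1/\kappa_1$, and hence
\begin{equation}\label{eq:near}
\Re v>\kappa_1/2 .
\end{equation}
If $r\notin U$, then $v=(1+o(1))\,\nu/(x_0-r)$ uniformly in $r$. By convexity, $M\setminus U$ lies in the cone with apex $x_0$ over the compact set $M\cap\partial U$, and $\Re\frac{\nu}{x_0-r}>0$ on this compact set. So for small $\eps$ and for some constants $c,C>0$,
\begin{equation}\label{eq:far}
|v|\le C,\qquad\Re v\ge c|v|,\qquad\Re v\ge\kappa^*/2-o(1)\qquad(r\notin U).
\end{equation}

\emph{Step 2. At least $k+1$ zeros tend to $x_0$.} The sum $\sum\min(\Re v,1)$ over all zeros stays bounded. Otherwise Lemma~\ref{lm:half}(1) would give $p_\eps^{(j)}(x_\eps)=o(p_\eps^{(k)}(x_\eps))$ for $j<k$ along a subsequence. This is impossible, as $Tp_\eps(x_\eps)=0$ and $Q_k(x_0)\ne0$.

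By \eqref{eq:near} and \eqref{eq:far}, the number of zeros in $U$ is bounded, and so is $\sum_{r\notin U}|v|$. Pass to a subsequence along which the zeros in $U$ converge. Up to a constant factor $p_\eps=P_\eps q_\eps$, where the monic polynomial $P_\eps$ collects the $s$ zeros tending to $x_0$, and $q_\eps(x_\eps)=1$. The sum $\sum|v|$ over the zeros of $q_\eps$ is bounded, so $|q_\eps(x)|\le\exp(C|x-x_\eps|)$. Along a further subsequence, $q_\eps$ tends to an entire function $q$ with $q(x_0)=1$. Then $f=(x-x_0)^sq$ belongs to $\mathcal P(M)$, and $Tf(x_0)=0$. Since $x_0$ is not a contact point, $s\ge k+1$.

\emph{Step 3. The contradiction.} For the zeros of $P_\eps$ put $\hat v=v-\kappa_1/2$, and let $\hat e_j$ be the elementary symmetric functions of these $s$ numbers. We have $\Re\hat v>0$ and $|\hat v|\to\infty$. Apply Lemma~\ref{lm:half} to $\prod(1+\hat vz)$ at $z=0$, with normal $1$. Item (1), and item (2) with downward induction on $j$, give
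\begin{equation}\label{eq:hat}
\Re(\hat e_k/\hat e_{k-1})>0,\qquad\hat e_j=o(|\hat e_k|+|\hat e_{k-1}|)\quad(j\le k-2).
\end{equation}
Let $W=\sum v$ over the zeros of $q_\eps$. For $j\le k$, the elementary symmetric functions of all the numbers $v$ are
\[
e_j=\hat e_j+\bigl((s-j+1)\kappa_1/2+W\bigr)\hat e_{j-1}+\sum_{i\le j-2}O(1)\,\hat e_i .
\]
By \eqref{eq:ej}, the equation $Tp_\eps(x_\eps)=0$ reads
\[
e_k+\nu_\eps A(x_\eps)e_{k-1}+\sum_{j\le k-2}O(1)\,e_j=0 .
\]
Together with \eqref{eq:hat} this gives $\hat e_k+L\hat e_{k-1}=o(|\hat e_k|+|\hat e_{k-1}|)$, where
\[
L=(s-k+1)\kappa_1/2+W+\nu A(x_0).
\]
Since $L$ is bounded, $\hat e_k/\hat e_{k-1}+L\to0$. Hence $\limsup\Re L\le0$ by \eqref{eq:hat}.

On the other hand, $q_\eps$ has at least $n-s$ zeros. By \eqref{eq:near} and \eqref{eq:far}, $\Re W\ge\max(n-s,0)\,\kappa_2/2-o(1)$. Since $s\geq k+1$ and $(s-k-1)+\max(n-s,0)\ge N$, the number $\liminf\Re L$ is at least the left-hand side of \eqref{eq:gap}. This contradiction proves item (1).

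\medskip
\emph{Item (2).} Suppose that $K\not\subseteq\minv{n}$. By Corollary~\ref{cor:barrier}, there is a compact $S\in\inv{n}$ with more than one point which does not contain $K$. Let $V_S$ attain its maximum $t>0$ over $K$ at $x$. Then $K\subseteq S_t$, and the outer normal $\nu$ of $S_t$ at $x$ is also an outer normal of $K$. We have $Q_k(x)\ne0$ because $x\notin S$. By \eqref{eq:strict}, $x$ is not a contact point of $K$.

By Corollary~\ref{cor:barrier}, Proposition~\ref{pr:curv} applies to the set $S_t$ and the operator $T+\eps D^{k-1}$ for all small complex $\eps$. So for $T$ itself its inequality is strict at $x$. The curvature of $\partial S_t$ is positive by \eqref{eq:level}. Hence $S_t$ satisfies \eqref{eq:boundary} at $x$ with $>$ in place of $=$. Passing from $S_t$ to its subset $K$ can only increase $\kappa$ and $\kappa^*$. This contradicts the assumption on $K$.
\end{proof}

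\begin{corollary}\label{cor:regular}
Assume that $\minv{n}$ has interior points. Then all its corners are contact points, and every open boundary arc without contact points is locally of class $C^{1,1}$. If $n\le k+1$, or if $\minv{n}$ is unbounded, such an arc is of class $C^2$. In this case the function $\int\exp(\int A)\,dx$ locally maps its parts of positive curvature to straight segments.
\end{corollary}

\begin{proof}
At a corner some normal has $\kappa=\infty$, which \eqref{eq:boundary} forbids. Locally the arc is therefore the graph of a convex $C^1$ function $h$. If $h'$ were not absolutely continuous, it would have an infinite derivative at some point, and there $\kappa=\infty$ again. So $h'$ is absolutely continuous, and $h''=(1+h'^2)^{3/2}\kappa$ almost everywhere. By \eqref{eq:boundary} the right-hand side is locally bounded, and it is continuous if $N\kappa^*=0$. Finally, if $\Phi''/\Phi'=A$, the image of the arc under $\Phi$ has curvature $(\kappa+\Re(\nu A))/|\Phi'|$.
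\end{proof}

The next example shows that one cannot expect a piecewise analytic boundary.

\begin{example}\label{ex:julia}
Let $R=x^2+\gamma$, where $\gamma$ lies outside the Mandelbrot set and no finite cycle of $R$ has a real multiplier. The second condition excludes countably many curves, since the multipliers are algebraic functions tending to infinity with $\gamma$. The Julia set of $R$ is a Cantor set which does not contain $0$. Let $H$ be its convex hull. We claim that for large $\Lambda>0$ the $1$-contracting operator
\[
T=1+(R-x)\bigl(D+\Lambda xD^2+\Lambda x^2D^3\bigr)
\]
has $\minv{0}=\minv{1}=H$, and that $\partial H$ is a $C^1$ curve made of a Cantor set and infinitely many segments.

By a theorem of M.~Stawiska \cite{St}, $R^{-1}(H)\subseteq H$. So the tangent cones of $H$ at points of the Julia set satisfy $\C_{R(x)}\subseteq R'(x)\,\C_x$. As the multipliers are not real, periodic points are interior to $H$. So is $0$, because $H=-H$. The orbit of a corner would consist of corners with no larger angle. There are only finitely many of those, so the orbit would reach a periodic point. Thus $H$ has no corners, and hence no isolated extreme points. Its extreme points form a closed subset of the Julia set, and therefore a Cantor set.

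We have $T1=1$ and $T(x-r)=R-r$. So $H$ is $T_0$- and $T_1$-invariant. The set $\minv{1}$ contains the fixed points of $R$ and their iterated preimages, and hence it contains $H$.

Now let $p$ have degree at least $2$ and zeros in $H$, and let $x\notin H$. Let $\nu$ be the direction to $x$ from the nearest point of $H$. Then $\Re(\nu/x)\ge c/|x|$ and $\Re(\nu p'''/p'')\ge0$. It follows that $X=|p''|+|xp'''|$ satisfies $0<X\le C|p''+xp'''|$. Lemma~\ref{lm:half}(2) gives $|p'|\le C|x|X$ and $|p|\le C|x|^2X$. Also $|R-x|\ge c|x|$ outside $H$. All these constants depend only on $\gamma$. Therefore $Tp(x)\ne0$ once $\Lambda$ is large, and $H$ is invariant.
\end{example}

Nevertheless, the barriers allow one to compute the minimal set with a guaranteed error.

\begin{proposition}
There is an algorithm which, given an $n$-contracting operator with algebraic coefficients and a rational $\eps>0$, finds a polygon $P$ and a semialgebraic set $K\in\inv{n}$ such that $P\subseteq\minv{n}\subseteq K$ and $K$ lies in the $\eps$-neighborhood of $P$.
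\end{proposition}

\begin{proof}
Start from the zeros of $Q_k$. Repeatedly adjoin the zeros of $Tp$, for all $p$ of degree at least $n$ whose zeros have already been found. The closure of the resulting countable set belongs to $\inv{n}$, so it equals $\minv{n}$. This gives polygons which exhaust $\minv{n}$ from inside.

Let $K$ be a non-empty compact semialgebraic set defined over the real algebraic numbers, and let $\delta\in(0,1)$ be rational. Call $(K,\delta)$ a certificate if $K$ is $T_m$-invariant for $n\le m\le k+k/\delta^2$, and for every $x\notin K$ there is a unit $\nu$ with
\[
Q_k(x)\ne0,\qquad\delta(1+|x|)^{k-j}|Q_j(x)|\le|Q_k(x)|,\qquad\Re\frac\nu{x-r}\ge\frac\delta{1+|x|}
\]
for all $j<k$ and $r\in K$. By Tarski's theorem this property is decidable. For $m>k+k/\delta^2$, Lemma~\ref{lm:half}(1) gives $\sum_{j<k}|Q_jp^{(j)}|<|Q_kp^{(k)}|$ outside $K$. So a certificate proves that $K\in\inv{n}$. The algorithm lists polygons and certificates until it finds a pair within distance $\eps$. It stops provided that every barrier $S_t$ with rational $e^t$ is a limit of certified sets.

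Keep the notation of Proposition~\ref{pr:strict}. Choose $\eta_0>0$ so small that all holomorphic maps within $\eta_0|w|$ of $\Psi$ on $\{|w|>e^{t/4}\}$ have the following properties. They are univalent on $\{|w|\ge e^{t/2}\}$, and they take the circles $|w|=\mathrm{const}$ there to curves of curvature at least $c/|w|$. Moreover, the image of $\{|w|=e^{t/2}\}$ under any of them lies inside the image of $\{|w|=e^t\}$ under any other.

Take a Laurent polynomial $\Psi_1$ with algebraic coefficients within $\eta|w|$ of $\Psi$, where $\eta<\eta_0$. Let $K$ be the region bounded by $\Psi_1(\{|w|=e^t\})$. Let $x=\Psi_1(w)\notin K$, and let $p$ have degree at least $n$ and zeros in $K$. Replace $\Psi_1$ by $\Psi+z(\Psi_1-\Psi)$, where $|z|\le\eta_0/\eta$, in the expressions for $x$ and for the zeros $\Psi_1(\zeta)$ with $|\zeta|>e^{t/2}$. Keep the other zeros fixed.

As in the proof of Proposition~\ref{pr:strict}, the quotient \eqref{eq:E} is then a holomorphic function $E(z)$, bounded independently of $\eta$, $x$ and $p$. Hence $|E(1)-E(0)|\le C\eta$, while $|E(0)|\ge c$ by \eqref{eq:strict}. So $K\in\inv{n}$ for small $\eta$. The displayed conditions hold for small $\delta$, by non-degeneracy and the rolling theorem.
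\end{proof}

\section{Degenerate operators and unbounded invariant sets}\label{sec:deg}

In this section $T$ is any operator \eqref{eq:T}, and $F(x,y)=\sum_jQ_j(x)y^j$ is its symbol. Near $x=\infty$, each solution $y(x)\not\equiv0$ of $F(x,y)=0$ has the form
\[
y=bx^e\bigl(1+O(|x|^{-1/k})\bigr),\qquad b\ne0,\quad e\in\mathbb Q .
\]
We call it a \emph{branch} with \emph{exponent} $e$. The pairs $(b,e)$ are read off the Newton polygon of $F$, and $T$ is degenerate exactly when some exponent exceeds $-1$. The \emph{recession cone} of a closed convex set $S$ is $\C=\{\zeta:S+\zeta\subseteq S\}$. Invariant half-planes are already understood.

\begin{THEO}[{See \cite[Thm.~1.2]{BB2}, \cite[Prop.~3.10]{ABS}}]\label{th:half}
A closed half-plane $H$ with outer normal $\nu$ is invariant if and only if $F(x,y)\ne0$ whenever $x\notin H$ and $\Re(\nu y)>0$.
\end{THEO}

\begin{theorem}\label{th:unbounded}
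\leavevmode
\begin{enumerate}[label={\upshape(\arabic*)}]
\item A closed strip or a line is invariant if and only if both of its supporting half-planes are invariant.
\item Let $T$ have an invariant set whose recession cone $\C$ is a sector of opening in $[0,\pi]$. Then each branch is of one of the following types:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $e=-1$ and $b<0$;
\item $e=0$ and $1/b\in\C$;
\item $e=-1/2$ and $\C$ is the ray through $1/b^2$;
\item $e=1$ and $\C$ is a half-plane.
\end{enumerate}
\item Conversely, let $\C$ be a closed sector of opening in $[0,\pi)$, and let all branches be of types {\upshape(a)} and {\upshape(b)}. Then every bounded set lies in an invariant set with recession cone $\C$.
\end{enumerate}
\end{theorem}

Item (1) is a version of the results of \cite{BB1,BC} for differential operators, and we include a short proof. In the language of \cite[\S\,5--6]{ABS}, item (2) says that a degenerate operator has no invariant set except $\bC$ unless all the slopes $-1/(1+e)$ of its northeastern border lie in $\{-1/2,-1,-2\}$. In \cite{ABS} all integer and half-integer slopes remained possible.

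The rays in the next lemma are an asymptotic form of the associated rays of \cite{AHNST1}.

\begin{lemma}\label{lm:rays}
Let $S$ be an invariant set with recession cone $\C$. Let $y\sim bx^e$ be a branch, let $\xi\notin\C$, and take any determination of $\xi^e$. If $e>-1$, then $\xi-\tau\xi^{-e}/b\notin\C$ for all $\tau>0$. If $e\le-1$, then $-\xi^{-e}/b\notin\C$.
\end{lemma}

\begin{proof}
For a suitable $\sigma$, the polynomial $L^{-\sigma}F(L\xi,L^e\eta)$ tends to a polynomial $F_e\not\equiv0$ as $L\to+\infty$. The limit vanishes on $\eta=b\xi^e$ for all determinations. Each of its non-zero roots $\eta$ has modulus $\mathrm{const}\cdot|\xi|^e$. Every compact subset of $\bC\setminus\C$ misses $S/L$ for large $L$. Fix $r_0\in S$ and $\zeta\in\C$.

Let $e>-1$. Put $r=r_0+L\zeta\in S$ and $m=\lfloor\tau L^{1+e}\rfloor$. At $x=L\xi$ we have
\[
L^{-\sigma}\,\frac{T(x-r)^m}{(x-r)^m}=L^{-\sigma}\sum_j\frac{(m)_j\,Q_j(x)}{(x-r)^j}\longrightarrow F_e\Bigl(\xi,\frac\tau{\xi-\zeta}\Bigr).
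\]
The limit is not identically zero, since $e\ne-1$. By Hurwitz's theorem it has no zeros outside $\C$. So $\tau/(\xi-\zeta)\ne b\xi^e$, as claimed.

Let $e\le-1$ and $\zeta\ne0$, and put $y=-L^e/\zeta$. The function $\exp(yx)$ is the limit of $(1-x/r_m)^m$, where $r_m=r_0-m/y\in S$. Hence $F(\cdot\,,y)$ vanishes identically or has its zeros in $S$. Letting $L\to\infty$, we see that the non-zero polynomial $F_e(\xi,-1/\zeta)$ has no zeros outside $\C$. So $b\xi^e\ne-1/\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unbounded}]
\emph{Item (1).} An intersection of invariant sets is invariant. For the converse we may assume that $S=\{-\alpha\le\Im x\le0\}$ with $\alpha\geq0$, and consider the half-plane $\Im x\le0$. If $F(\cdot\,,y)\equiv0$ with $y\ne0$, then Lemma~\ref{lm:rays} with $e=0$, $\xi=1/y$ and $\tau=1$ shows that $y$ is real.

Let $y=\sigma+i\omega$ with $\sigma\in\bR$ and $\omega>0$, and let $\phi\in\bR$. The function $f=2\exp(\sigma x)\cos(\omega x+\phi)$ is a locally uniform limit of real-rooted polynomials, and
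\[
Tf=F(x,y)\exp(yx+i\phi)+F(x,\bar y)\exp(\bar yx-i\phi)\not\equiv0 .
\]
So $Tf(x)\ne0$ for $\Im x>0$. Since $\phi$ is arbitrary,
\[
|F(x,y)|\exp(-\omega\Im x)\ne|F(x,\bar y)|\exp(\omega\Im x).
\]
For large $\omega$ the right-hand side is the larger one, as $Q_k(x)\ne0$. By continuity it is larger for all $\omega>0$. Thus $F(x,\bar y)\ne0$, and Theorem~\ref{th:half} applies.

\medskip
\emph{Item (2).} After a rotation, $\C=\{|\arg x|\le\theta\}$ with $0\le\theta\le\pi/2$. Let $\xi=\exp(i\phi)$, where $\theta<\phi<2\pi-\theta$. Let $\psi(\phi)$ be a continuous argument of $-\xi^{-e}/b$. It is an affine function with slope $-e$.

If $e\le-1$, then by Lemma~\ref{lm:rays} we may normalize $\psi$ so that it maps $(\theta,2\pi-\theta)$ into itself. This forces $e=-1$ and $\psi(\phi)=\phi$, which is type (a).

Let $e>-1$. The ray from $\xi$ in the direction $\psi$ misses $0$, so we may normalize $|\psi-\phi|<\pi$. Along this ray the argument runs through all values strictly between $\phi$ and $\psi$. Hence $\theta\le\psi\le2\pi-\theta$. At the endpoints we obtain
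\begin{equation}\label{eq:ends}
\theta\le\psi(\theta)\le\pi+\theta,\qquad\pi-\theta\le\psi(2\pi-\theta)\le2\pi-\theta .
\end{equation}
If $e$ has denominator $q$, the determinations of $\xi^{-e}$ give $q$ equally spaced directions. By \eqref{eq:ends} they fit in a closed half-plane, so $q\le2$.

If $q=1$, then $e\ge0$, and \eqref{eq:ends} gives $e(2\pi-2\theta)\le2\theta$. So either $e=1$ and $\theta=\pi/2$, which is type (d), or $e=0$ and $|\psi-\pi|\le\theta$, which is type (b).

If $q=2$, the two normalized arguments differ by $\pi$. By \eqref{eq:ends} the smaller one runs from $\theta$ to $\pi-\theta$. Hence $-e=(\pi-2\theta)/(2\pi-2\theta)\in[0,1/2]$. Therefore $e=-1/2$, $\theta=0$, and $b$ is real. This is type (c).

\medskip
\emph{Item (3).} Let $\C=\{|\arg x|\le\theta\}$ with $\theta<\pi/2$, and let $d(x)$ be the distance from $x$ to $\C$. Fix $1<\gamma<1+1/k$. The function
\[
h(x)=d(x)^\gamma-\Re x
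\]
is convex and of class $C^1$, and $|\nabla h|=O(|x|^{\gamma-1})$ at infinity. For large $h_0$, the set $S=\{h\le h_0\}$ contains any given bounded set, and its recession cone is $\C$.

Let $x\notin S$, so that $|x|$ is large and $h(x)>0$. We claim that $\langle\nabla h(x),1/y(x)\rangle<0$ for every branch, where $\langle\cdot,\cdot\rangle$ is the Euclidean scalar product. For type (b), $d$ does not increase in the direction $1/b$. So the product is at most $-\Re(1/b)+O(|x|^{\gamma-1-1/k})$, which is negative. For type (a), comparing $x$ with its nearest point in $\C$ gives
\[
|x|\cos\theta\le\Re x+2d<d^\gamma+2d .
\]
Hence $\langle\nabla h,x\rangle=\gamma d^\gamma-\Re x>(\gamma-1)d^\gamma\ge c|x|$. So the product is at most $c|x|/b+O(|x|^{\gamma-1/k})$, which is negative. This proves the claim.

Put $\nu=\nabla h(x)/|\nabla h(x)|$. By convexity, $S$ lies in the open half-plane $H$ with outer normal $\nu$ at $x$. Let $s$ be the least index with $Q_s\not\equiv0$, and let $y_1,\dots,y_{k-s}$ be the values of the branches at $x$. By the claim, $\Re(\nu y_i)<0$. If a non-zero polynomial $f$ has its zeros in $H$, then $\Re(\nu f'/f)\ge0$ outside $H$. So $(D-y_i)f$ is again non-zero with zeros in $H$.

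Now let $p$ have its zeros in $S$. If $\deg p<s$, then $Tp\equiv0$. Otherwise $p^{(s)}$ is non-zero with zeros in $H$, and
\[
Tp(x)=Q_k(x)\Bigl(\prod_i(D-y_i)\,p^{(s)}\Bigr)(x)\ne0 .
\]
Thus $S$ is invariant.
\end{proof}

Theorems~\ref{th:ABS} and~\ref{th:unbounded} give the following criterion at once.

\begin{corollary}\label{cor:degenerate}
Let $T$ be degenerate, with no branch of exponent $-1/2$. Then $T$ has an invariant set other than $\bC$ if and only if one of the following holds:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $F$ satisfies the condition of Theorem~\ref{th:half} for some half-plane;
\item every branch is of type {\upshape(a)} or has exponent $0$, and the numbers $1/b$ of the latter branches span a convex cone $\C$ containing no line.
\end{enumerate}
In case {\upshape(ii)}, if $Q_k$ is not constant, the recession cone of $\minv{0}$ equals $\C$.
\end{corollary}

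We conclude with the answer to Problem~\ref{prob:three}(3).

\begin{corollary}
Let $T=U(D)-xV(D)$, where $U$ and $V$ are monic of degrees $k$ and $k-1$. Put
\begin{align*}
\alpha_0&=\inf\{\Im x:\ U(y)=xV(y)\text{ for some $y$ with }\Im y>0\},\\
\beta_0&=\sup\{\Im x:\ U(y)=xV(y)\text{ for some $y$ with }\Im y<0\}.
\end{align*}
For every $n$, the members of $\inv{n}$ are exactly the sets $\{\alpha\le\Im x\le\beta\}$ with $-\infty\le\alpha\le\alpha_0$ and $\beta_0\le\beta\le+\infty$.
\end{corollary}

\begin{proof}
There is a branch $y\sim x$, so $T$ is degenerate and $\inv{n}=\inv{0}$. Lemma~\ref{lm:rays} with $\xi=\pm1$ and $\tau=1$ shows that the recession cone of any invariant set contains $\bR$. So this set has the form $\{\alpha\le\Im x\le\beta\}$. Now apply Theorem~\ref{th:unbounded}(1) and Theorem~\ref{th:half}. The listed sets are non-empty, since $\alpha_0\le\Im(U(y)/V(y))\le\beta_0$ for real $y$ with $V(y)\ne0$.
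\end{proof}

\section{Some open problems}\label{sec:open}

Our results leave the following cases open.

\begin{enumerate}[label=\bfseries\arabic*.]
\item For $k\ge2$, Theorem~\ref{th:compact} may give no answer when some $f_m$ drops in degree, vanishes at $1$, or has a zero on the line $\Re u=1/2$. Is there an analogue of Theorem~\ref{th:one} in terms of simultaneous linearization of the algebraic functions defined by $T(x-r)^m=0$?

\item Which operators with a branch of exponent $-1/2$ have an invariant set other than $\bC$? The pairs $(b,e)$ do not decide this. For example, $T=xD^2+\alpha D-1$ has the branches $y\sim\pm x^{-1/2}$ for every $\alpha$. Since $T(x-r)=r+\alpha-x$, Theorem~\ref{th:unbounded} shows that $\alpha\ge0$ is necessary. For $\alpha=1/2$, the substitution $x=z^2$ turns $T$ into $\frac14\frac{d^2}{dz^2}-1$, so $[0,\infty)$ is invariant.

\item For degenerate operators we proved equation \eqref{eq:boundary}, but no uniqueness statement. Which condition at infinity singles out the minimal set among its invariant solutions?
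\end{enumerate}

\end{document}
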